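\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1.15in]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newcommand{\para}{\par\medskip\refstepcounter{Theorem}\noindent\textbf{\theTheorem.}\ }

\newcommand{\bbC}{\mathbb C}
\newcommand{\bbH}{\mathbb H}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\cO}{\mathscr O}
\newcommand{\cC}{\mathscr C}
\newcommand{\mi}{\mathtt i}
\newcommand{\Muk}{\mathsf M}
\newcommand{\AW}{A^{\mathsf W}_\tau}
\newcommand{\FB}{F^{\mathsf B}_{1,1}}
\newcommand{\vac}{\mathbf v}

\title{Computing a categorical Gromov--Witten invariant by hand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of C\u ald\u araru and Tu that
Costello's $g=1$, $n=1$ categorical invariant of an elliptic curve
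equals $-E_2/24$.

One explicit Hochschild chain and a count of weights determine the
invariant up to a constant multiple of $E_6/E_4$. The constant is zero
because the invariant has no poles. The argument needs no analysis at
the cusp, no modular transformation law, and no formula for the genus
one string vertex.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\para
Mirror symmetry came to the attention of geometers through the count of
rational curves on the quintic by Candelas, de la Ossa, Green and
Parkes~\cite{COGP}. Kontsevich~\cite{Kon} proposed to explain such
predictions by an equivalence between the Fukaya category of a space
and the derived category of its mirror. This explanation requires a way
to recover curve counts from a category. Costello~\cite{Cos2}, building
on work of Kontsevich and Soibelman~\cite{KS}, defined candidates in
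every genus. His input is a cyclic $A_\infty$ algebra together with a
splitting of the Hodge filtration on its cyclic homology.

\para
C\u ald\u araru and Tu~\cite{CT} tested this definition on the elliptic
curves $E_\tau=\bbC/(\bbZ+\bbZ\tau)$, $\tau\in\bbH$. The algebra is
Polishchuk's model $A_\tau$ of the derived category~\cite{Pol}, with
the cyclic pairing given by the volume form $2\pi\mi\,dz$. The splitting
is the one fixed by the monodromy $\tau\mapsto\tau+1$, and the
insertion is the class in $HH_{-1}(A_\tau)$ of
\[ \xi=\frac{d\bar z}{\tau-\bar\tau}\in H^1(E_\tau,\cO)\subset A_\tau. \]
Our purpose is to give a simpler proof of their result.

\begin{Theorem}[C\u ald\u araru--Tu]\label{thm:main}
For every $\tau\in\bbH$, the $g=1$, $n=1$ categorical Gromov--Witten
invariant of $A_\tau$, with the monodromy invariant splitting and the
insertion $[\xi]$, is
\[ \FB(\tau)=-\frac1{24}E_2(\tau). \]
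\end{Theorem}

\noindent
The right hand side is the generating series of the corresponding
Gromov--Witten invariants of the mirror torus~\cite{Dij}.

\para
There are two arguments in~\cite{CT}. One solves a large linear system
by computer. The other characterizes $E_2$ by three properties:
holomorphicity, finiteness at the cusp, and its modular anomaly. To
establish these for $\FB$ it compares three splittings in two gauges,
using Kaneko--Zagier theory.

The general theory has since been developed much further. The
invariants are given by graph sums in all genera~\cite{CT3} and are
Morita invariant~\cite{AT}. C\u ald\u araru, Fang and Tu~\cite{CFT}
combine these results with logarithmic Hodge theory to extend the
invariants across semistable degenerations, and they deduce modularity
for elliptic curves for all $(g,n)$. We will not need these theorems.
Costello and Li~\cite{CL,Li} have a separate, analytic construction of
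the higher genus B-model, which does not start from a category.

\para
Our proof runs as follows. The splitting is described by a Hochschild
chain $\alpha$ with $b\alpha=-B\xi$, and $\FB=\Phi(\alpha)$ for a linear
functional $\Phi$ built from trivalent ribbon graphs. We change gauge so
that the structure constants involve only $E_4$ and $E_6$. Then we write
down a second solution $\alpha'$ of the same equation, with denominator
$E_4$. Its words have at most seven letters, which leads to
\[ \Phi(\alpha')=\nu\,\frac{E_6}{E_4},\qquad
   \Phi(\alpha)-\Phi(\alpha')=-\frac18\,\frac{DE_4}{E_4},\qquad
   D=\frac1{2\pi\mi}\partial_\tau, \]
for an unknown constant $\nu$. By Ramanujan's formula for $DE_4$, the sum
of these two expressions is $-E_2/24$ plus a constant multiple of
$E_6/E_4$. That multiple must vanish, since $\FB$ is continuous at the
zeros of $E_4$.

\para
Several ingredients are taken from~\cite{CT}, and we include their
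proofs. They are the reduction to $\Phi$, the value of $\Phi$ on the
volume form, and the cochain $\psi$ that generates the change of gauge.
The idea of computing the Gauss--Manin connection in a different frame
is also theirs. Our $\alpha'$ is a variant of the eleven-term chain
that they use to control the cusp. What is new is the observation that
such a chain determines the whole invariant.

Lekili and Perutz~\cite{LP} showed that $A_\infty$ structures on this
algebra are classified by two invariants of weights four and six; see
also Fisette~\cite{Fis}. This motivates our gauge, although we do not
use the classification. The device of adding an object in
Proposition~\ref{prop:inv} is adapted from the discussion of Morita
invariance in~\cite{CT2}.

\para\textbf{Outline of the paper.}
Sections~\ref{sec:geom} and~\ref{sec:eis} collect what we need about
periods and Eisenstein series. Section~\ref{sec:alg} changes the gauge,
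and Section~\ref{sec:form} expresses the invariant through $\Phi$. The
computation itself occupies Sections~\ref{sec:lift}
and~\ref{sec:proof}.

\para\textbf{Standing assumptions.}
The ground field is $\bbC$, and the invariant and its signs are
normalized as in~\cite{CT}. We rely on the same foundations as that
paper: Polishchuk's formulas~(\ref{par:pol}), the action of ribbon
graphs~(\ref{par:graphs}), Getzler's connection~(\ref{par:getzler}),
and the comparison of cyclic homology with de Rham
cohomology~(\ref{par:hkr}). The compatibility of this comparison with
connections is a standing assumption of~\cite{CT}, and we use it in the
same form. It has since been proved for algebraic families by
Tu~\cite{Tu}.

\section{The geometric splitting}\label{sec:geom}

In this section we describe the splitting and the differential
equations that it satisfies.

\para\label{par:hkr}
The Hochschild homology of $A_\tau$ has dimensions $1,2,1$ in degrees
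$-1,0,1$. The Hochschild--Kostant--Rosenberg isomorphism identifies the
sequence
\[ 0\to HH_1(A_\tau)\xrightarrow{\ u\ }HC^-_{-1}(A_\tau)\to HH_{-1}(A_\tau)\to0 \]
with the Hodge sequence
$0\to H^0(\Omega^1)\to H^1_{\mathsf{dR}}(E_\tau)\to H^1(\cO)\to0$.
The comparison holds in families. In particular, smooth sections are
locally represented by cycles with smooth coefficients.

Let $\Omega$ be a cycle representing $2\pi\mi\,dz\in HH_1(A_\tau)$. Its
Mukai pairing with $\xi$ is (see~\cite{Ram} and \cite[Section~3]{CT})
\begin{equation}\label{eq:mukai}
 \langle\Omega,\xi\rangle_\Muk
 =-\frac1{2\pi\mi}\int_{E_\tau}2\pi\mi\,dz\wedge\frac{d\bar z}{\tau-\bar\tau}=1.
\end{equation}

\para
Record a de Rham class by its periods along $1$ and $\tau$. It is
monodromy invariant exactly when the first period is zero. The invariant
lift of $[\xi]$ is therefore $(d\bar z-dz)/(\tau-\bar\tau)$, with periods
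$(0,-1)$. Locally on $\bbH$ we represent it by a smooth family of
negative cyclic cycles
\[ \tilde\xi=\xi+\alpha u+O(u^2),\qquad b\alpha=-B\xi. \]
The periods of $u[\Omega]$ are $(2\pi\mi,2\pi\mi\tau)$. Hence the
Gauss--Manin connection satisfies
\begin{equation}\label{eq:gm}
 \nabla_D[\tilde\xi]=0,\qquad \nabla_D(u[\Omega])=-[\tilde\xi].
\end{equation}

\para\label{par:getzler}
On cyclic chains this connection is given by Getzler's
formula~\cite{Get}, \cite[Section~3]{She}. Choose a homogeneous frame for
a family of $A_\infty$ algebras. Let $D$ differentiate the coefficients
of chains, and of the products $\mu$, in this frame. Then
\begin{equation}\label{eq:getzler}
 \nabla_Dx=Dx-u^{-1}b^{1|1}(D\mu\,|\,x)-B^{1|1}(D\mu\,|\,x).
\end{equation}
The induced connection on homology is independent of the frame and is
preserved by $A_\infty$ isomorphisms of families. We need only two facts
about the operators in~\eqref{eq:getzler}. The operator
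$b^{1|1}(D\mu\,|\,-)$ descends to Hochschild homology, and each term of
either $b^{1|1}$ or $B^{1|1}$ applies $D\mu$ to a string of consecutive
letters of $x$.

\section{Eisenstein series}\label{sec:eis}

In this section we introduce the polynomials that serve as Polishchuk's
structure constants.

\para\label{par:ram}
Let $E_k$ be the Eisenstein series of weight $k$ with constant term
$1$. At $\tau_0=e^{2\pi\mi/3}$ we have $E_4=0$ and $E_6\ne0$. We will also
use Ramanujan's identity
\begin{equation}\label{eq:ram}
 DE_4=\tfrac13(E_2E_4-E_6).
\end{equation}
See~\cite{Zag} for these facts. Put $e_k=2\zeta(k)E_k$ and
$e_2^*=e_2-\pi/\operatorname{Im}\tau$.

\para
Grade $\bbC[t_2,t_4,t_6]$ by giving $t_k$ weight $k$. For even $k\ge8$
let $t_k\in\bbC[t_4,t_6]$ be the polynomial that expresses $e_k$ through
$e_4$ and $e_6$. Let $W$ be the derivation
\[ Wt_2=5t_4-t_2^2,\qquad Wt_4=14t_6-4t_2t_4,\qquad
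   Wt_6=\tfrac{60}7t_4^2-6t_2t_6. \]
These formulas describe the action of Weil's operator on $e_2^*,e_4,e_6$
\cite[Proposition~2.6.1(ii)]{Pol}. For $m+n$ odd, the polynomials
$g_{m,n}=g_{n,m}$ of~\cite[1.1]{Pol} are defined by
\[ g_{0,n}=n!\,t_{n+1},\qquad g_{m+1,n+1}=Wg_{m,n}. \]
The weight of $g_{m,n}$ is $m+n+1$. Set
$G(x,y)=\sum_{m+n\text{ odd}}g_{m,n}\,x^my^n/(m!\,n!)$ and
$\partial=\partial/\partial t_2$.

\begin{Lemma}\label{lem:G}
We have $\partial G=x+y-xy\,G$.
\end{Lemma}

\begin{proof}
The derivation $[\partial,W]$ multiplies each generator, and hence each
homogeneous polynomial, by minus its weight. We have $\partial g_{0,1}=1$
and $\partial g_{0,n}=0$ for $n>1$. By induction,
\[ \partial g_{m+1,n+1}=W\partial g_{m,n}-(m+n+1)g_{m,n}
   =-(m+1)(n+1)\,g_{m,n}. \qedhere \]
\end{proof}

\section{Polishchuk's algebra and its Weierstrass modification}\label{sec:alg}

In this section we recall the algebra $A_\tau$ and remove $t_2$ from its
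structure constants.

\para
We view $A_\tau$ as a minimal, strictly unital $A_\infty$ category with
two objects, $\cO$ and a line bundle $L$ of degree one. Morphisms are
composed from left to right. A basis consists of the identities $1,1_L$
and $\theta:\cO\to L$ in degree zero, and $\xi:\cO\to\cO$, $\xi_L:L\to L$
and $\eta:L\to\cO$ in degree one. Koszul signs use the shifted degree
$|a|'=|a|-1$, so the letters of degree zero are the odd ones.

The cyclic pairing is skew-symmetric, with
$\langle1,\xi\rangle=\langle1_L,\xi_L\rangle=\langle\theta,\eta\rangle=1$.
Writing $e$ for either identity, the non-zero binary products are
\[ \mu_2(e,a)=-a,\quad \mu_2(a,e)=(-1)^{|a|'}a,\quad
   \mu_2(\theta,\eta)=-\xi,\quad \mu_2(\eta,\theta)=\xi_L. \]
A cochain $\phi$ is \emph{cyclic} if the tensors
$\langle\phi(a_1,\dots,a_{n-1}),a_n\rangle$ are invariant under signed
rotation. It is \emph{normalized} if it vanishes whenever an argument is
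an identity. The cochain $\mu$ is cyclic, and we denote its tensors by
$c_n$.

\para\label{par:pol}
Consider a normalized cyclic cochain of the same degree as $\mu$. Its
tensors can be non-zero only on words with no identities and with
exactly two letters of degree zero. These are the rotations of the words
$\xi_L^i\,\eta\,\xi^j\,\theta\,\xi_L^k\,\eta\,\xi^l\,\theta$. Such a
cochain $\phi$ is thus determined by the series $\sigma(\phi)$ defined by
\[ \sum_{i,j,k,l\ge0}\phi(\xi_L^i,\eta,\xi^j,\theta,\xi_L^k,\eta,\xi^l)\,
   y_1^ix_1^jy_2^kx_2^l=\sigma(\phi)\cdot\eta. \]
Polishchuk's computation of the higher products
\cite[Theorem~2.5.1]{Pol}, in the basis and signs of
\cite[Section~5]{CT}, says that
\begin{equation}\label{eq:pol}
 \sigma(\mu_{\ge3})=G(x_2-x_1,\,y_2-y_1),\qquad
 (t_2,t_4,t_6)=(\kappa e_2^*,\,\kappa^2e_4,\,\kappa^3e_6).
\end{equation}
Here $\kappa=(2\pi)^{-2}$, but we use only that $\kappa$ is a non-zero
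constant.

We note two consequences. First, the coefficients of $c_{n+3}$ are
polynomials of weight $n$. Second, a non-zero higher product has at least
three arguments from $\{\theta,\eta\}$. In particular the subalgebra
$\Lambda=\bbC1\oplus\bbC\xi$ has no higher products.

\para
Let $\psi$ be the normalized cyclic cochain, of shifted degree zero, whose
non-zero values are
\[ \psi(\xi,\theta,\xi_L)=\theta,\quad \psi(\xi_L,\eta,\xi)=-\eta,\quad
   \psi(\theta,\xi_L,\eta)=1,\quad \psi(\eta,\xi,\theta)=1_L. \]
A hat will denote the extension of a cochain to a coderivation of the bar
construction. Let $\AW$ be obtained from $A_\tau$ by setting $t_2=0$
in~\eqref{eq:pol}. We call it the \emph{Weierstrass model}.

\begin{Proposition}\label{prop:gauge}
The map $f=\exp(t_2\hat\psi)$ is a strictly unital $A_\infty$ isomorphism
$A_\tau\to\AW$.
\end{Proposition}

\begin{proof}
Treat $t_2$ as a variable. We claim that $\partial\mu=[\mu,\psi]$. Both
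sides are normalized and cyclic, so it is enough to compare their series
$\sigma$. Abbreviate $G=G(x_2-x_1,y_2-y_1)$.

In $\mu\circ\hat\psi$, the cochain $\psi$ can absorb one of
$\eta,\theta,\eta$ together with a neighboring $\xi$ and $\xi_L$. It can
also produce an identity, which must then be fed to $\mu_2$. This happens
for the words $\eta\xi\theta\eta$ and $\eta\theta\xi_L\eta$. These five
cases give
\[ \sigma(\mu\circ\hat\psi)=(-x_1y_1+x_1y_2-x_2y_2)\,G-x_1+y_2. \]
In $\psi\circ\hat\mu$, the outer operation is $\psi(\xi_L,\eta,\xi)$, and
$\mu$ produces its second, first or third argument. This gives
\[ \sigma(\psi\circ\hat\mu)=-x_2y_1\,G-x_2+y_1. \]
The difference is $(x_2-x_1)+(y_2-y_1)-(x_2-x_1)(y_2-y_1)G$, which is
$\partial G$ by Lemma~\ref{lem:G}.

The claim implies that $\exp(t_2\hat\psi)\,\hat\mu\,\exp(-t_2\hat\psi)$ is
independent of $t_2$, so it equals the structure of $\AW$. The
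exponentials are finite on each word because $\hat\psi$ shortens words.
They are strictly unital because $\psi$ is normalized.
\end{proof}

\section{Costello's formalism}\label{sec:form}

In this section we write the invariant as the value of a linear
functional, and we show that it can be computed in the Weierstrass model.

\para\textbf{Hochschild chains.}
We use the normalized complex $CC_\bullet$. It is spanned by cyclically
composable words $a_0a_1\cdots a_n$, and a word is zero if it has an
identity after its first letter. Juxtaposition and powers always denote
tensor products. The differentials are
\begin{align*}
 b(a_0\cdots a_n)&=\sum\pm\,a_0\cdots a_i\,\mu(a_{i+1},\dots,a_j)\,a_{j+1}\cdots a_n\\
 &\qquad+\sum\pm\,\mu(a_{j+1},\dots,a_n,a_0,\dots,a_i)\,a_{i+1}\cdots a_j,\\
 B(a_0\cdots a_n)&=\sum\pm\,e\,a_{j+1}\cdots a_n\,a_0\cdots a_j.
\end{align*}
The first sign is $(-1)^{|a_0|'+\dots+|a_i|'}$, and the other two are the
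Koszul signs of the rotation.

\para\label{par:graphs}\textbf{Ribbon graphs.}
Ribbon graphs with at least one input act on the Hochschild chains of any
finite dimensional, strictly unital cyclic $A_\infty$ category
\cite{Cos1}, \cite[11.6]{KS}, \cite{WW}. We use the following properties
of this action $\rho$.
\begin{enumerate}
\item[(R1)] If $\Gamma$ has no outputs, then each of its faces carries one
input leg, and $\rho(\Gamma)$ is the following state sum. Place the first
letter of each input word on its leg. Distribute the other letters, in
order, among the corners of that face. Label the two halves of each edge
by dual basis vectors. Multiply the values of the tensors $c_n$ at the
vertices, and sum over all choices with signs that depend only on the
combinatorics and the degrees. The degree of $\Gamma$ is the sum of
$(\text{valence}-3)$ over its internal vertices.
\item[(R2)] The action is a chain map and respects sewing. Graphs of
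degree zero therefore define a topological field theory on
$HH_\bullet(A_\tau)$. Its Frobenius algebra is
$HH^\bullet(A_\tau)\cong HH_{1-\bullet}(A_\tau)$, with the Mukai pairing.
On chains, this pairing is the action of a trivalent graph with two
inputs.
\end{enumerate}

The state sums are \emph{local}: if the inputs lie in a full subcategory,
they can be computed in that subcategory. Indeed, $c_n$ vanishes on words
that are not composable. So the object labelling the boundary of a face
changes only at an input letter, and every face has an input. For the
same reason the sums vanish on inputs that are not composable, and it
makes no difference whether $A_\tau$ is treated as an algebra or as a
category.

\para\textbf{The invariant.}
We recall Costello's definition~\cite{Cos2} in the form used in
\cite[Sections~6 and~7]{CT}. Take the Weyl algebra of
$CC_\bullet(A_\tau)[1](\!(u)\!)$, in which $[xu^i,yu^j]$ equals
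$(-1)^i\langle x,y\rangle_\Muk$ if $i+j=-1$ and is zero otherwise. The
deformed Fock module has a generator $\vac$. For $x=x_0+x_1u+\cdots$ its
defining relations read
\begin{equation}\label{eq:fock}
 x\cdot\vac=\lambda\Big(\tfrac12\sum(x_0'u^{-1})(x_0''u^{-1})
 +\rho(\Gamma_0)(x_1)+\rho(\Gamma_2)(x_0)\Big)\cdot\vac+O(\lambda^2).
\end{equation}
Here $\sum x_0'\otimes x_0''$ is the coproduct of $x_0$, given by the graph
with one trivalent vertex and two outputs. The chain
$\Gamma_0u^{-2}+\Gamma_2u^{-1}$ is the genus one string vertex. Each
$\Gamma_i$ is a universal linear combination of graphs of genus one and
degree $i$, with one input and no outputs. We will not need its
coefficients.

To obtain $\FB$, express the coefficient of $\lambda$ in
$\tilde\xi\cdot\vac$ as a polynomial in the elements $\tilde yu^{-k}$,
$k>0$, applied to $\vac$. The $\tilde y$ are the lifts of Hochschild
classes given by the splitting. The invariant is the constant term of
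this polynomial.

\begin{Proposition}\label{prop:Phi}
Define a linear functional on $CC_1$ by
\[ \Phi(\gamma)=\rho(\Gamma_0)(\gamma)-\tfrac12\langle\gamma,\xi\rangle_\Muk. \]
Then $\Phi$ vanishes on boundaries, $\Phi(\Omega)=-\frac12$, and
$\FB=\Phi(\alpha)$. In particular $\FB$ is continuous on $\bbH$.
\end{Proposition}

\begin{proof}
The first assertion follows from (R2) and $b\xi=0$. On homology, each
graph in $\Gamma_0$ acts as the coproduct followed by the pairing. In a
Frobenius algebra this composition sends the unit to the superdimension,
here $\pm(1-2+1)=0$. Since $[\Omega]$ is a multiple of the unit, we get
$\rho(\Gamma_0)(\Omega)=0$. Now \eqref{eq:mukai} gives
$\Phi(\Omega)=-\frac12$.

Next put $x=\tilde\xi$ in~\eqref{eq:fock}. Each graph in $\Gamma_2$ has a
vertex of valence at least four, and $\Lambda$ has no higher products. So
$\rho(\Gamma_2)(\xi)=0$ by locality. The coproduct of $\xi$ is
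$\xi\otimes\xi$, because $c_3(\xi,a,a')$ is non-zero only for $a=a'=1$.
(The sign convention makes the trace $\xi\mapsto1$ the counit.) Modulo
$\lambda$, the element $\tilde\xi u^{-1}-\xi u^{-1}=\alpha+O(u)$ kills
$\vac$, and so
\[ (\tilde\xi u^{-1})^2\cdot\vac\equiv
   (\xi u^{-1})^2\cdot\vac+\langle\alpha,\xi\rangle_\Muk\,\vac. \]
Hence $\tilde\xi\cdot\vac=\lambda\big(\frac12(\tilde\xi u^{-1})^2+
\Phi(\alpha)\big)\cdot\vac+O(\lambda^2)$, and $\FB=\Phi(\alpha)$. This is
continuous because $\alpha$ and the structure constants are.
\end{proof}

The formula for $\Phi$ makes sense in any cyclic category that contains
$\Lambda$ as a full subcategory. There too it is local and vanishes on
boundaries. These two properties imply its invariance under our change of
gauge.

\begin{Proposition}\label{prop:inv}
If $\gamma\in CC_1(A_\tau)$ and $b\gamma\in CC_0(\Lambda)$, then
$\Phi(f_*\gamma)=\Phi(\gamma)$.
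\end{Proposition}

\begin{proof}
Let $\cC$ be the cyclic category obtained from $A_\tau$ by adding a second
copy $L'$ of $L$. Let $j,j':A_\tau\to\cC$ be the embeddings onto
$\{\cO,L\}$ and $\{\cO,L'\}$. They agree on $\Lambda$, so
$j\gamma-j'\gamma$ is a cycle. The equivalence $\cC\to A_\tau$ that
identifies $L'$ with $L$ sends this cycle to zero. It is therefore a
boundary.

Put $\psi$ on the subcategory $\{\cO,L'\}$ and extend it by zero to a
normalized cyclic cochain $\psi'$ on $\cC$. Since $\psi$ vanishes on
$\Lambda$, the cochain $\psi'$ vanishes on $\{\cO,L\}$. Conjugating the
products by $\exp(t_2\hat\psi')$ gives a strictly unital cyclic category
$\cC'$, which contains $A_\tau$ on $\{\cO,L\}$ and $\AW$ on $\{\cO,L'\}$.
The isomorphism $\exp(t_2\hat\psi'):\cC\to\cC'$ takes our boundary to
$j\gamma-j'f_*\gamma$. Apply $\Phi$ in $\cC'$ and use locality.
\end{proof}

\para\label{par:reduce}
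The map $f_*$ commutes with $b$ and $B$, fixes $\xi$, and preserves the
connection on homology. From now on we work in $\AW$, and we write
$\tilde\xi,\alpha,\Omega$ for their images under $f_*$. The
equations~\eqref{eq:gm} still hold. By Proposition~\ref{prop:inv}, so do
\[ \FB=\Phi(\alpha),\qquad \Phi(\Omega)=-\tfrac12. \]

\section{An explicit lift}\label{sec:lift}

In this section we solve $b\alpha'=-B\xi$ by hand and compare the solution
with $\alpha$. The only products of $\AW$ with fewer than eight arguments
are $\mu_2$ and $\mu_6$, and $\mu_6$ is $t_4$ times a constant tensor.

\begin{Lemma}\label{lem:beta}
Write $\omega$ for the two-letter word $\theta\eta$. The chain
\[ \beta=\xi\omega\xi\omega\xi+1\xi\omega\xi^3+1\xi^2\omega\xi^2
   -\tfrac25B(\xi^4\omega)-6t_4\cdot1\omega\ \in CC_1(\AW) \]
satisfies $b\beta=-12t_4\,B\xi$.
\end{Lemma}

\begin{proof}
Only $w=\xi\omega\xi\omega\xi$ has enough letters from $\{\theta,\eta\}$ for
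$\mu_6$ to act. By~\eqref{eq:pol},
\[ c_7(w)=-\langle\mu_6(\eta,\xi,\theta,\eta,\xi,\xi),\theta\rangle
   =-\tfrac12g_{0,3}=-3t_4. \]
Each application of $\mu_6$ omits one letter $a$ of $w$. Omitting the first
letter gives a multiple of $\xi1=0$. By cyclicity, omitting any other
letter gives $c_7(w)\,a^\vee a$, where $a^\vee$ is the dual vector with
$\langle a^\vee,a\rangle=1$. Each of $\xi,\eta,\theta$ is omitted twice in
this way, and their duals are $1,\theta,-\eta$. Including the terms from
$\mu_2$, we find
\begin{align*}
 b(\xi\omega\xi\omega\xi)&=\xi\omega\xi^3-\xi^3\omega\xi
      -6t_4\,(1\xi+\theta\eta-\eta\theta),\\
 b(1\xi\omega\xi^3)&=-\xi\omega\xi^3+\xi^2\omega\xi^2+1\xi^5,\\
 b(1\xi^2\omega\xi^2)&=-\xi^2\omega\xi^2+\xi^3\omega\xi+1\xi^5,\\
 bB(\xi^4\omega)&=-Bb(\xi^4\omega)=B(\xi^5)=5\cdot1\xi^5,\\
 b(1\omega)&=1\xi-\theta\eta+\eta\theta.
\end{align*}
With coefficients $1,1,1,-\frac25,-6t_4$ these add up to
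$-12t_4\cdot1\xi=-12t_4\,B\xi$.
\end{proof}

\para
On the open set where $E_4\neq0$ put $\alpha'=\beta/(12t_4)$. Then
$b\alpha'=-B\xi=b\alpha$, so $\alpha-\alpha'$ is a cycle. Its class is
$h\,[\Omega]$ for some function $h$.

\begin{Proposition}\label{prop:h}
We have $h=\dfrac{DE_4}{4E_4}$.
\end{Proposition}

\begin{proof}
Multiply $\xi,\xi_L,\eta$ by a local branch of $E_4^{-1/4}$, and use the
resulting frame in~\eqref{eq:getzler}. In this frame
\[ D\xi=\frac{DE_4}{4E_4}\,\xi. \]
Since $\mu_n$ has degree $2-n$, its coefficients are multiplied by
$E_4^{-(n-2)/4}$. Both $\mu_2$ and $\mu_6$ are now constant, so $D\mu$ needs
at least eight arguments. The words in $\beta$ have at most seven letters.
Hence the operator $K=b^{1|1}(D\mu\,|\,-)$ satisfies $K\alpha'=0$. For the
same reason $K\xi=B^{1|1}(D\mu\,|\,\xi)=0$.

Reducing the two equations~\eqref{eq:gm} modulo $u$ now gives
$[K\alpha]=[D\xi]$ and $[K\Omega]=[\xi]$. Therefore
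\[ h\,[\xi]=[K(\alpha-\alpha')]=[D\xi]=\frac{DE_4}{4E_4}\,[\xi]. \qedhere \]
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

It remains to evaluate $\Phi(\alpha')$, and it is enough to do so up to a
constant.

\begin{Lemma}\label{lem:weight}
There is a constant $\nu$, independent of $\tau$, such that
$\Phi(\alpha')=\nu\,E_6/E_4$.
\end{Lemma}

\begin{proof}
The graphs that define $\Phi$ are trivalent. When a word with $n+1$ letters
is inserted, $n$ of them are distributed among the vertices. A vertex that
receives $k$ letters contributes a coefficient of $c_{k+3}$, which has
weight $k$. So the value of $\Phi$ on the word is a fixed polynomial of
weight $n$ in $\bbC[t_4,t_6]$. It is zero for a word with three letters,
and a constant multiple of $t_6$ for a word with seven. These are the only
lengths that occur in $\beta$, and the words of length seven have constant
coefficients.
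\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Combine (\ref{par:reduce}), Proposition~\ref{prop:h},
Lemma~\ref{lem:weight} and Ramanujan's identity~\eqref{eq:ram}. Wherever
$E_4\ne0$ we obtain
\[ \FB=\Phi(\alpha')+h\,\Phi(\Omega)
 =\nu\,\frac{E_6}{E_4}-\frac{DE_4}{8E_4}
 =-\frac{E_2}{24}+\Big(\nu+\frac1{24}\Big)\frac{E_6}{E_4}. \]
By Proposition~\ref{prop:Phi} the function $\FB$ is continuous on all of
$\bbH$, whereas $E_6/E_4$ has a pole at $\tau_0$. Hence $\nu=-1/24$. So
$\FB=-E_2/24$ away from the zeros of $E_4$, and by continuity at these
points too.
\end{proof}

\para\textbf{Remark.}
The same argument applies to the summand $\rho(\Gamma_0)$ of $\Phi$ alone.
This summand vanishes on $\Omega$, so $\rho(\Gamma_0)(\alpha)$ is a constant
multiple of $E_6/E_4$ without poles. Thus $\rho(\Gamma_0)(\alpha)=0$ and
$\langle\alpha,\xi\rangle_\Muk=E_2/12$. These are the two values found by
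computer in~\cite[Section~9]{CT}.

\end{document}
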